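\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\fmon}{f_{\mathrm{mon}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Choose}{\textsc{Choose}}

\title{Locally correcting monotone functions via exponential backoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the local sorting theorem of Lange,
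Rubinfeld and Vasilyan (FOCS '22), on which their
$2^{\tilde O(\sqrt n/\eps)}$-time proper learner for monotone functions rests.
The theorem concerns an $N$-element poset of height $h$ whose elements have at
most $\Delta$ predecessors and $\Delta$ successors. It provides a local
computation algorithm that sorts binary labels with
$(\Delta\log(N/\delta))^{O(\log h)}$ queries and failure probability $\delta$.
The known proof composes $O(\log h)$ copies of Ghaffari's local algorithm for
maximal independent set (FOCS '22).

Our proof needs neither the composition nor Ghaffari's theorem. All violated pairs
compete in one backoff process, which we analyze with one potential function.
The query complexity improves to $\poly(\Delta)\log(N/\delta)$, for every height.
\end{abstract}

\section{Introduction}

\textbf{Proper learning of monotone functions.}
Bshouty and Tamon \cite{BT96} learn a monotone function on $\zo^n$ from uniform
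examples in time $2^{\tilde O(\sqrt n/\eps)}$, but their hypothesis need not be
monotone. Lange, Rubinfeld and Vasilyan \cite{LRV22} obtained a monotone hypothesis
in essentially the same time, by repairing the improper one locally.

\medskip\noindent\textbf{Monotonicity testing.}
The same repair gives tolerant testers, on the cube and on general posets: one
estimates how many labels it changes. Both applications come from a single theorem
about sorting, and that theorem is the subject of this paper.

\subsection{Monotonicity correction via poset sorting}

\textbf{The poset-sorting problem.} The task, introduced in \cite{LRV22}, is as follows.
\begin{quote}\itshape
Starting from $f:P\to\zo$, repeatedly exchange the labels of two elements $x\prec y$
that currently carry $1$ and $0$ respectively, until the labeling is monotone.
\end{quote}
We call any outcome $\fmon$ a \emph{sorting} of $f$. A local computation algorithm
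(LCA) must report $\fmon(x)$ on request, for one fixed sorting, while reading little
of the input. The main theorem of \cite{LRV22} achieves this with
$(\Delta\log(N/\delta))^{O(\log h)}$ queries and time.

\medskip\noindent\textbf{The known proof.}
It has two layers. The outer layer runs $O(\log h)$ phases. Each phase swaps a
maximal matching of long violated pairs, which halves the length of the longest
violation. The inner layer computes each matching by Ghaffari's LCA for maximal
independent set \cite{Gha22}. Most of the difficulty is in the inner layer, which
maintains schedules of sleeping vertices and classifies rounds into several types.
Some of its work is unavoidable: at height one, sorting already amounts to finding
the vertex set of a maximal matching in a bipartite graph.

\subsection{Our LCA for sorting on a poset}

We replace both layers by one process with $O(\log\Delta)$ rounds. Each violated pair
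has a weight, which is the probability that it bids in the current round. Each label
runs a tournament among its pairs, favoring long ones, and a pair that wins at both
ends is swapped. A pair doubles its weight if a bid would have won, and halves it
otherwise.

The tournament consults at most $8^{k+1}$ pairs about their state $k$ rounds ago
(the initial state is cheap to read). So $t$ rounds can be simulated locally with
$64^t$ recursive calls, whatever the random choices. To show progress, we consider
the total weight of the competitors of a pair $e$. It bounds the probability that $e$
is blocked. It also shrinks geometrically in expectation, except to the extent that
competitors win, and each such win shortens $e$. These two inequalities give a
supermartingale, which shows that the remaining violations form small components.
We finish those by brute force.

The proof occupies Section~\ref{sec:sorting}. The only outside fact it uses is the
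textbook construction of $k$-wise independent random variables.

\subsection{Other related work}

Several ingredients are borrowed. That a long swap shortens the adjacent violations
is the idea behind the distance shortening lemma of \cite{LRV22}. Halving and doubling
probabilities in response to contention is due to Scott, Jeavons and Xu \cite{SJX13}
and Ghaffari \cite{Gha16}, and was applied to matchings in \cite{BCGS17}. Matching by
rounds of requests and grants appears in \cite{AOST93}. Fixing the randomness in
advance, so that old states rule out most bidders, comes from Ghaffari and Uitto
\cite{GU19}. Ghaffari \cite{Gha22} showed that one can then afford to read $2^{O(k)}$
states that are $k$ rounds old; see also \cite{KMNT20}. The last step is the shattering
method \cite{Bec91,BEPS16}, recently re-examined in \cite{GHMN26}, and the seed is
shortened as in \cite{ARVX12}. To our knowledge, what is new is the tournament by length,
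the rule that updates a weight by whether a bid \emph{would} have won, and the potential
function. We use that a pair meets at most two winners per round, so we do not reprove
Ghaffari's theorem for general independent sets.

Randomized greedy is a simpler algorithm, but its $\poly(\Delta)$ query bound is known
for a random query \cite{YYI09} and on trees \cite{DMMR26}, which does not suffice here.
Local correction of monotonicity was introduced by Saks and Seshadhri \cite{SS10}.
Lange and Vasilyan \cite{LV23} use the theorem of \cite{LRV22} as a subroutine for
real-valued correction and agnostic learning.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main} states the sorting
theorem and derives its applications. Section~\ref{sec:sorting} proves it and can be
read independently of the applications.

\section{Preliminaries}\label{sec:prelim}

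\subsection{Notation}

Posets are finite. If $x\prec y$, then $x$ is a \emph{predecessor} of $y$ and $y$ is a
\emph{successor} of $x$. They are \emph{immediate} if nothing lies between them. The
\emph{height} is the number of steps in a longest chain. We write $\norm{f-g}$ for the
fraction of points where $f$ and $g$ differ. Logarithms are binary, and we assume
$\Delta,n\ge2$ and $0<\delta,\eps\le1/2$.

\subsection{The LCA model}

An LCA \cite{RTVX11,ARVX12} for poset sorting knows $N$, $\Delta$ and $\delta$.
Elements have names of $O(\log N)$ bits. A \emph{query} to an element returns its label
under $f$ and its immediate predecessors and successors. Given $x$ and a random seed,
the LCA outputs one bit, and it keeps no memory between requests. It \emph{succeeds} on
a seed if its outputs for all $x\in P$ form a sorting of $f$. Note that graph search
lists all predecessors and successors of an element with $O(\Delta)$ queries.

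\subsection{Boolean hypercube}

Let $H_\eta$ consist of the points of $\zo^n$ whose Hamming weight is within
$\sqrt{(n/2)\ln(2/\eta)}$ of $n/2$. By Hoeffding's inequality, $H_\eta$ omits at most an
$\eta$ fraction of the cube. In \emph{agnostic} learning the examples are uniform, the
labels are arbitrary, and $\opt$ is the least error of a monotone function. The following
known result is needed only for the learning application.

\begin{theorem}[Improper learning]\label{thm:improper}
Given uniform examples labeled by a monotone function, one can find a circuit with error
at most $\eps$ in time $n^{O(\sqrt n/\eps)}\log(1/\delta)$ \cite{BT96}. In the agnostic
setting, one can find a circuit with error at most $\opt+\eps$ in time
$n^{O((\sqrt n/\eps)\log(1/\eps))}\log(1/\delta)$ \cite{BT96,KKMS08,FKV20}.
Both algorithms fail with probability at most $\delta$.
\end{theorem}

\section{Main result and consequences}\label{sec:main}

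\begin{theorem}[Local sorting]\label{thm:main}
Let $P$ be a poset on $N$ elements, each with at most $\Delta$ predecessors and at most
$\Delta$ successors, and let $f:P\to\zo$. There is an LCA that gives access to a sorting
$\fmon$ of $f$ and succeeds with probability at least $1-\delta$. It makes
$\poly(\Delta)\log(N/\delta)$ queries per request. Its run-time and seed length are
$\poly(\Delta,\log(N/\delta))$.
\end{theorem}

This implies the main theorem of \cite{LRV22}, with an absolute constant in place of the
exponent $O(\log h)$. The constant is large, and we have not tried to reduce it. If $P$
has height $h$ and each element has at most $n$ immediate predecessors and $n$ immediate
successors, we may take $\Delta=(n+1)^h$. So the refined bound of \cite{LRV22} for graded
posets also follows, with no separate algorithm and no gradedness assumption.

The applications are derived as in \cite{LRV22}. We include the short arguments.

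\begin{proposition}[Local correction]\label{prop:correct}
Every sorting satisfies $\norm{\fmon-q}\le\norm{f-q}$ for all monotone $q:P\to\zo$.
Given $f:\zo^n\to\zo$ and $0<\eta\le1/2$, there is an LCA with run-time
$n^{O(\sqrt{n\log(1/\eta)})}$ that, with probability at least $1-2^{-n-1}$, computes a
monotone $\hat f$ with $\norm{\hat f-q}\le\norm{f-q}+\eta$ for all monotone
$q:\zo^n\to\zo$.
\end{proposition}
\begin{proof}
Consider a swap at $x\prec y$. If $q(x)=q(y)$, the number of disagreements with $q$ is
unchanged. Otherwise it drops by two. For the cube, apply Theorem~\ref{thm:main} to
$H_\eta$, which has height $O(\sqrt{n\log(1/\eta)})$. Extend the result by $0$ below
$H_\eta$ and by $1$ above it.
\end{proof}

\begin{corollary}[Tolerant testing]
Given queries and uniformly random elements of $P$, one can distinguish functions
$0.49\eps$-close to monotone from functions $\eps$-far from monotone, with success
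probability $2/3$, in time $\poly(\Delta,\log N)/\eps^2$. On the cube, time
$n^{O(\sqrt{n\log(1/\eps)})}/\eps^2$ suffices.
\end{corollary}
\begin{proof}
Let $d$ be the distance of $f$ to monotonicity. By Proposition~\ref{prop:correct} and the
triangle inequality, $d\le\norm{f-\fmon}\le2d$. On the cube,
$d\le\norm{f-\hat f}\le2d+\eta$, and we take $\eta=0.005\eps$. In both cases the middle
term is at most $0.985\eps$ for close functions and at least $\eps$ for far ones.
We can tell which with $O(1/\eps^2)$ random points.
\end{proof}

\begin{corollary}[Proper learning]
From uniform examples labeled by a monotone function, one can find in time
$n^{O(\sqrt n/\eps)}$ a circuit that computes a monotone function with error at most
$\eps$. In the agnostic setting, one can find such a circuit with error at most
$3\,\opt+\eps$ in time $n^{O((\sqrt n/\eps)\log(1/\eps))}$. The failure probability is at
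most $2^{-n}$.
\end{corollary}
\begin{proof}
Obtain $f$ from Theorem~\ref{thm:improper} with parameters $\eps/2$ and $2^{-n-1}$.
Output a circuit for $\hat f$ with $\eta=\eps/2$ and the seed hard-wired. Let $q$ be a best
monotone predictor; in the first setting it is the target, and $\opt=0$. Then
$\norm{f-q}\le2\,\opt+\eps/2$, so $\norm{\hat f-q}\le2\,\opt+\eps$, and the error of
$\hat f$ is at most $3\,\opt+\eps$.
\end{proof}

\section{The LCA for poset sorting}\label{sec:sorting}

We describe a global process that always sorts $f$, show that its last step is likely to
involve only small components, and then simulate it locally.

\subsection{A global view}

Place on each element $x$ a \emph{token} with name $x$ and label $f(x)$. A swap exchanges
the positions of two tokens. A \emph{pair} consists of a $1$-token and a $0$-token.
It is \emph{violated} if their respective positions satisfy $x\prec y$. In that case its
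\emph{length} is $r(y)-r(x)\in\{1,\dots,\Delta\}$, where $r$ counts predecessors.
A pair that is not violated has length $0$.

\begin{lemma}[Swaps shorten pairs]\label{lem:swap}
Suppose some token-disjoint violated pairs are swapped. Then no length increases.
If a pair of length $\ell$ shares a token with a swapped pair of length $\ell'$
(possibly itself), its length drops by at least $\min(\ell,\ell')$.
\end{lemma}
\begin{proof}
Both claims are trivial for a pair that is not violated afterwards. Since $1$-tokens only
move up and $0$-tokens only move down, a pair that is violated afterwards was violated
before, and each of its tokens stayed put or moved toward the other. A token of a swapped
pair of length $\ell'$ changed its value of $r$ by exactly $\ell'$.
\end{proof}

So only the set $E$ of initially violated pairs matters, and from now on all pairs are
in $E$. Order $E$ lexicographically by token names. Each token lies in at most $\Delta$
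pairs. Let $\Gamma(e)$ be the set of pairs that share a token with $e$, including $e$
itself, so that $|\Gamma(e)|\le2\Delta$.

The process has rounds $0,\dots,T-1$, where $T=510\lceil\log(2\Delta)\rceil$.
\emph{Time $t$} is the moment after the first $t$ rounds. At time $t$, the pair $e$ has
length $\ell_t(e)$ and a \emph{weight} $p_t(e)$, which is a power of two. For round $t$ it
has a random number $\rho_t(e)$, uniform in $\{j/2^T:1\le j\le2^T\}$. For now these numbers
are independent. In round $t$, each token chooses at most one pair by the following
tournament.

\begin{algorithm}[H]
\caption{$\Choose(v,t)$: the choice of token $v$ in round $t$}
\begin{algorithmic}
\State $L\gets$ the pairs that contain $v$
\For{$s=0,\dots,t$}
  \State \emph{Test:} discard every $e\in L$ with $\rho_t(e)>2^{t-s}p_s(e)$.
  \State \emph{Cut:} if $|L|>8^{t-s}$, keep only the $8^{t-s}$ pairs with the largest
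         $\ell_s$ (ties by the order on $E$).
\EndFor
\State \Return the pair left in $L$, if there is one
\end{algorithmic}
\end{algorithm}

\begin{definition}
A pair $e$ \emph{wins} round $t$ if $\ell_t(e)>0$ and both of its tokens choose it.
It is \emph{clear} in round $t$ if it would win with $\rho_t(e)$ replaced by $0$ and
everything else unchanged. Otherwise it is \emph{blocked}.
\end{definition}

\begin{algorithm}[H]
\caption{Sorting by backoff}\label{alg:global}
\begin{algorithmic}
\State $p_0(e)\gets1$ for all $e\in E$
\For{$t=0,\dots,T-1$}
  \State Swap all pairs that win round $t$.
  \State For all $e\in E$, set $p_{t+1}(e)\gets2p_t(e)$ if $e$ is clear in round $t$,
         and $p_{t+1}(e)\gets p_t(e)/2$ if not.
\EndFor
\State \emph{Cleanup:} go through $E$ in order, swapping each pair that is violated when
       its turn comes.
\end{algorithmic}
\end{algorithm}

The winners of a round are violated and token-disjoint, so every swap is legal. A pair is
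not violated after its turn in the cleanup, and by Lemma~\ref{lem:swap} it stays that way.
Hence Algorithm~\ref{alg:global} always produces a sorting of $f$.

\subsection{Analysis of Algorithm~\ref{alg:global}}

Write $\Pr_t$ and $\Ex_t$ for probability and expectation conditioned on the rounds before
round $t$.

\begin{lemma}[Winning]\label{lem:win}
If $\ell_t(e)>0$, then $p_t(e)\le1$. For every pair $e$,
\[
  \Pr\nolimits_t[e\text{ wins}]=p_t(e)\Pr\nolimits_t[e\text{ is clear}].
\]
\end{lemma}
\begin{proof}
Weights at most double in a round. So if $\rho_t(e)\le p_t(e)$, then $e$ passes every test,
and the tournaments run exactly as if $\rho_t(e)$ were $0$. If $\rho_t(e)>p_t(e)$, then $e$
cannot pass the last test. Thus $e$ wins if and only if it is clear and
$\rho_t(e)\le p_t(e)$. In particular a clear pair of weight $1$ wins and is never violated
again, which gives the first claim. For the second, being clear does not depend on
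$\rho_t(e)$, and both sides vanish when $\ell_t(e)=0$.
\end{proof}

Fix a pair $e$ and abbreviate $\ell_t=\ell_t(e)$. We measure the competition that $e$ faces
at time $t$, and its discounted history, by
\[
  w_t=\sum_{e'\in\Gamma(e)}p_t(e')\min\bigl(\ell_t,\ell_t(e')\bigr),
  \qquad
  W_t=\sum_{s=0}^{t}4^{s-t}w_s .
\]
Let $b_t$ be the number of rounds before round $t$ in which $e$ was blocked.

\begin{lemma}[Potential]\label{lem:potential}
The quantity $\Phi_t(e)=(4\ell_t+W_t)\cdot1.05^{\,b_t}$ satisfies
$\Ex_t[\Phi_{t+1}(e)]\le\Phi_t(e)$.
\end{lemma}
\begin{proof}
We first show that blocking requires competition:
\begin{equation}\label{eq:block}
  \ell_t\Pr\nolimits_t[e\text{ is blocked}]\le W_t .
\end{equation}
Assume $\ell_t>0$. If $e$ is blocked, then with $\rho_t(e)$ replaced by $0$ it is cut at
some step $s$ of one of its two tournaments. Then at least $8^{t-s}$ other pairs
$e'\in\Gamma(e)$ have $\ell_s(e')\ge\ell_s$ and $\rho_t(e')\le2^{t-s}p_s(e')$. The expected
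number of such pairs is at most $2^{t-s}w_s/\ell_s\le2^{t-s}w_s/\ell_t$. Markov's inequality
and a union bound over $s$ give \eqref{eq:block}.

Next we show that competition decays unless $e$ gets shorter. With
$D=\Ex_t[\ell_t-\ell_{t+1}]\ge0$,
\begin{equation}\label{eq:decay}
  \Ex_t[W_{t+1}]\le\tfrac34W_t+3D .
\end{equation}
By Lemma~\ref{lem:win}, every pair $e'$ has
$\Ex_t[p_{t+1}(e')]=\frac12p_t(e')+\frac32\Pr_t[e'\text{ wins}]$. Lengths do not increase, so
\[
  \Ex_t[w_{t+1}]\le\tfrac12w_t+\tfrac32\,\Ex_t\Bigl[\,
  \sum_{\text{winners }e'\in\Gamma(e)}\min\bigl(\ell_t,\ell_t(e')\bigr)\Bigr].
\]
The sum has at most two terms, one for each token of $e$. By Lemma~\ref{lem:swap}, each is
at most $\ell_t-\ell_{t+1}$. Hence $\Ex_t[w_{t+1}]\le\frac12w_t+3D$, and \eqref{eq:decay}
follows from $W_{t+1}=w_{t+1}+\frac14W_t$ and $w_t\le W_t$.

Finally, combining \eqref{eq:block} and \eqref{eq:decay},
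\begin{align*}
  1.05^{-b_t}\,\Ex_t[\Phi_{t+1}(e)]
  &\le4\,\Ex_t[\ell_{t+1}]+0.2\,\ell_t\Pr\nolimits_t[e\text{ is blocked}]
      +1.05\,\Ex_t[W_{t+1}]\\
  &\le4\ell_t-4D+0.2\,W_t+1.05\bigl(\tfrac34W_t+3D\bigr)\\
  &\le4\ell_t+W_t.\qedhere
\end{align*}
\end{proof}

Make $E$ into a graph by joining pairs that share a token. Distances below refer to this
graph, in which a ball of radius $j$ has at most $(2\Delta)^j$ members. A pair
\emph{survives} if it is violated at time $T$. Let $m=\lceil\log(N/\delta)\rceil$.

\begin{lemma}[Shattering]\label{lem:shatter}
With probability at least $1-\delta$, every connected component of surviving pairs has at
most $m(2\Delta)^6$ members.
\end{lemma}
\begin{proof}
We have $\Phi_0(e)\le4\Delta+2\Delta^2\le4(2\Delta)^2$. If $e$ survives, then
$2^{T-2b_T}=p_T(e)\le1$ by Lemma~\ref{lem:win}, so $b_T\ge T/2$. Since $1.05^{15}>2$, this
gives $\Phi_T(e)\ge4\cdot1.05^{T/2}\ge4(2\Delta)^{17}$.

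Condition on the rounds before round $t$. Whether a pair wins or is clear then depends only
on the values of $\rho_t$ within distance $1$ of it. Its new weight and length depend only
on those within distance $2$, so $\Phi_{t+1}(e)$ depends only on those within distance $3$
of $e$. If $e_1,\dots,e_m$ have pairwise distances at least $7$, the variables
$\Phi_{t+1}(e_i)$ are therefore conditionally independent. By Lemma~\ref{lem:potential},
$\prod_i\Phi_t(e_i)$ is a nonnegative supermartingale, and Markov's inequality gives
\begin{equation}\label{eq:survive}
  \Pr[e_1,\dots,e_m\text{ all survive}]\le(2\Delta)^{-15m}.
\end{equation}

Suppose a component has more than $m(2\Delta)^6$ members. Balls of radius $6$ around fewer
than $m$ of its members cannot cover it. As it is connected, we can successively pick
$e_1,\dots,e_m$ in it, each after the first at distance exactly $7$ from the set of its
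forerunners. These pairs span a tree whose edges are hops of distance $7$, and a traversal
of the tree visits them all in $2(m-1)$ hops. So there are at most
$N\Delta(2\Delta)^{14(m-1)}$ possibilities for the set $\{e_1,\dots,e_m\}$.
By \eqref{eq:survive}, one of them survives entirely with probability at most
$N2^{-m}\le\delta$.
\end{proof}

\subsection{Local implementation}

The \emph{state} of a pair at time $t$ consists of its weight, its length and the positions
of its two tokens.

\begin{lemma}[Simulation]\label{lem:sim}
For every choice of the numbers $\rho$, the state of a pair at any time $t\le T$ can be
computed with $\poly(\Delta)$ queries, $\poly(\Delta)$ lookups of $\rho$, and
$\poly(\Delta,\log N)$ time.
\end{lemma}
\begin{proof}
States at time $0$ are computed directly. For $t\ge1$, the state of $e$ is determined by
six runs of $\Choose(\cdot,t-1)$ and three states at time $t-1$:
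\begin{itemize}
\item Run it at both tokens of $e$ with $\rho_{t-1}(e)$ replaced by $0$. With the previous
      state of $e$, this tells us whether $e$ is clear, and hence its new weight.
\item Run it at both tokens of $e$ with the true values, and then at the other token of each
      chosen pair. With the previous states of the chosen pairs, this tells us which of them
      win, and hence the new positions and length of $e$.
\end{itemize}
At step $s\ge1$, a run of $\Choose(\cdot,t-1)$ needs the time-$s$ states of the at most
$8^{t-s}$ pairs left by the preceding cut. So for each $1\le s<t$ we make at most
$6\cdot8^{t-s}+3\le7\cdot8^{t-s}$ recursive calls for states at time $s$. The largest total
number $Q_t$ of calls for positive times therefore satisfies
\[
  Q_t\le1+7\sum_{s=1}^{t-1}8^{t-s}Q_s .
\]
Since $7\sum_{j=1}^{t-1}8^{-j}<1$, induction gives $Q_t\le64^t\le64^T=\poly(\Delta)$.
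Apart from its recursive calls, each call uses $\poly(\Delta)$ queries and lookups and
$\poly(\Delta,\log N)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\fmon$ be the output of Algorithm~\ref{alg:global}. Each token moves in only one
direction, so the token that ends at $x$ started at $x$ or at an element comparable to $x$.
To report $\fmon(x)$, we find the final positions of these at most $2\Delta+1$ tokens.

A token that lies in no pair never moves. For any other token, compute the time-$T$ states of
its pairs by Lemma~\ref{lem:sim}. If none survives, its position at time $T$ is final.
Otherwise, explore the component of its surviving pairs, again by Lemma~\ref{lem:sim}, and
abort if it has more than $m(2\Delta)^6$ members. Then replay the cleanup on this component
alone. The replay is faithful, because the cleanup swaps only surviving pairs and distinct
components share no token. In total we use $\poly(\Delta)\cdot m$ queries and
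$\poly(\Delta,\log(N/\delta))$ time. By Lemma~\ref{lem:shatter}, with probability at least
$1-\delta$ no request aborts.

It remains to shorten the seed. By Lemma~\ref{lem:sim}, the event in \eqref{eq:survive} is
decided by a decision tree that reads at most $k=m\cdot\poly(\Delta)$ of the numbers
$\rho_t(e)$. Every leaf has the same probability if these numbers are only $k$-wise
independent. So \eqref{eq:survive}, and with it Lemma~\ref{lem:shatter}, holds in that case
too. We may thus read $\rho_t(e)$ from $T$ bits of the value at $(t,e)$ of a random polynomial
of degree less than $k$ over a binary field of size $2^{O(T+\log N)}$. The seed length and the
time per lookup are $\poly(\Delta,\log(N/\delta))$.
\end{proof}

\end{document}
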